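\documentclass[10pt,conference]{IEEEtran}

\usepackage{cite}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{\mathrel{\vcentcolon\equiv}}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\U}{\mathcal U}
\newcommand{\Zero}{\mathbf 0}
\newcommand{\One}{\mathbf 1}
\newcommand{\Two}{\mathbf 2}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\HoTT}{\mathsf{HoTT}}
\newcommand{\IKP}{\mathsf{IKP}}
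\newcommand{\KP}{\mathsf{KP}}
\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\IZFR}{\mathsf{IZF}_{\mathsf{Rep}}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFCI}{\mathsf{ZFCI}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\M}{\mathfrak M}
\newcommand{\Smod}{\mathcal S}
\newcommand{\Lmod}{\mathcal L}
\newcommand{\Gmod}{\mathcal G}
\newcommand{\KO}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\good}{\mathsf{good}}
\newcommand{\wf}{\mathsf{wf}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\Wsup}{\mathsf{sup}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\Cocone}{\mathsf{Cocone}}
\newcommand{\bu}{^{\bullet}}
\newcommand{\lf}{^{\circ}}
\newcommand{\tot}[1]{\lvert #1\rvert}
\newcommand{\trunc}[1]{\lVert #1\rVert}
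\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Constructive Set Theory Need Not Have a Wellfounded Model in
  Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}
\maketitle

\begin{abstract}
  In Martin-L\"of type theory, Aczel's wellfounded trees form a model of the
  constructive set theory CZF. In homotopy type theory (HoTT), where existence
  is truncated, the corresponding cumulative hierarchy satisfies Replacement,
  but the proof of Collection breaks down. We show that no other wellfounded
  structure can take its place. Even with propositional resizing, HoTT does not
  prove that there is any wellfounded model of intuitionistic Kripke--Platek
  set theory with Infinity, in any universe. In particular, it does not prove
  that there is an admissible set containing $\omega$. For CZF and IZF, the
  result persists if the limited principle of omniscience is assumed. The
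  countermodels are obtained by gluing two simplicial models, one constructed
  in a transitive and one in a nonstandard model of classical set theory.
\end{abstract}

\section{Introduction}

The main bridge between constructive set theory and dependent type theory is a
construction of Aczel~\cite{Aczel1978}, who showed that the type of wellfounded
trees is a model of $\CZF$. His interpretation reads the existential quantifier
as a $\Sigma$-type. A proof of $\forall x\in a\,\exists y\,\varphi$ then contains
a function that selects witnesses, and the range of this function is the set
required by the axiom of Collection.

Homotopy type theory uses a different logic, in which existence is
propositionally truncated. The HoTT book adapts Aczel's construction to this
logic and obtains the \emph{cumulative hierarchy}~$\V$~\cite[\S10.5]{HoTTBook}.
De Jong, Kraus, Nordvall Forsberg and Xu~\cite{dJKNFX2023} proved that the
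ordinals of $\V$ are exactly the type-theoretic ordinals, and that $\V$ itself
is the type of covered marked extensional wellfounded orders. They ask whether
this description helps with a problem posed in the book: does $\V$ satisfy the
collection axioms of $\CZF$? Swan~\cite{Swan2019} has announced that these
axioms can fail in cubical sets.

A counterexample for $\V$ does not settle the question behind this problem,
which is whether homotopy type theory can host constructive set theory in its
own logic. One could try a smaller structure that omits the offending sets, such
as a segment of the constructible hierarchy. One could also move to a higher
universe, weaken the notion of equality, or settle for a weaker set theory.
There seems to be plenty of room. Classically, Kripke--Platek set theory has a
transitive model as small as $L_{\omega_1^{\mathrm{CK}}}$, while the type theory
has infinitely many universes and proves that $\CZF$ is consistent.

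We show that none of these attempts can succeed. Call a structure
\emph{standard} if it has no infinite descending membership sequence. This is
weaker than being wellfounded. Our first main result (Theorem~\ref{thm:main}) is
that homotopy type theory does not prove the existence of any standard model of
intuitionistic Kripke--Platek set theory $\IKP$. This theory is a small fragment
of $\CZF$: it has neither power sets nor function sets, and it has Collection
for bounded formulas only.

The obstruction is visible in a Kripke model with three nodes:
\[
  \begin{tikzcd}[column sep=tiny,row sep=small]
    E_1\ \text{(transitive)} & & E_2\ \text{(nonstandard)} \\
    & \text{root} \ar[ul] \ar[ur] &
  \end{tikzcd}
\]
At the first leaf we place a countable transitive model of classical set theory,
of height $\rho$. Membership persists from the root to the leaves, so a standard
structure can only have ranks below $\rho$ at the root. At the second leaf we
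place a nonstandard model in which a fixed $\Pi^0_1$ formula defines, on the
standard numbers, a wellorder longer than $\rho$. Collection at the root then
produces a set of rank at least $\rho$. A small structure cannot avoid this,
because the wellorder is arithmetically definable. A large one cannot avoid it
either, because $\rho$ bounds all universes of the first leaf at once.

One might suspect that this only reflects the undecidability of arithmetic. Our
second main result (Theorem~\ref{thm:lpo}) shows otherwise. Standard models of
$\CZF$ need not exist even if the limited principle of omniscience holds, which
makes every arithmetic statement decidable.

These results also limit the agreement between set-theoretic and type-theoretic
ordinals. The two \emph{notions} coincide by~\cite{dJKNFX2023}, but the two
foundations differ on which ordinals \emph{exist}. In $\CZF$, the usual
counterpart of a universe is an inaccessible set, and such a set is admissible
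by definition. In homotopy type theory, no number of universes provides an
admissible level of $L$ above~$\omega$.

\subsection{Summary of contributions}

\begin{itemize}
\item We show that homotopy type theory with resizing does not prove that $\IKP$
  has a standard model (Theorem~\ref{thm:main}).
\item For $\CZF$ and $\IZF$, we show the same in the presence of the limited
  principle of omniscience (Theorem~\ref{thm:lpo}).
\item If Collection is required for arbitrary predicates, we show that no
  wellfoundedness assumption is needed (Theorem~\ref{thm:second-order}).
\item We deduce that $\IZF$ with Replacement instead of Collection does not
  prove that there is an admissible set containing $\omega$
  (Corollary~\ref{cor:izfr}).
\end{itemize}

\subsection{Related work}

The closest earlier result is Swan's~\cite{Swan2019}. He announced that, in a
metatheory satisfying Brouwer's continuity principle, set-theoretic and
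type-theoretic versions of Collection and Fullness fail in cubical sets. Our
theorems concern all standard structures rather than a given hierarchy, and our
countermodels validate resizing. They say nothing about Fullness on its own.
Gylterud~\cite{Gylterud2018} constructed $\V$ from a W-type and identified
principles for a universe under which it satisfies the collection axioms. With
classical axioms, $\V$ satisfies all of
them~\cite[Thm~10.5.11]{HoTTBook},~\cite{Eleftheriadis2021}.
Carneiro~\cite{Carneiro2026} recently showed that excluded middle yields a
wellfounded model of $\mathsf{ZF}$ even in a type theory without unique choice.

In set theory, Friedman and \v{S}\v{c}edrov~\cite{FriedmanScedrov1985} used a
Kripke model to show that Replacement does not imply Collection.
Lubarsky~\cite{Lubarsky2002} asked whether it implies $\Delta_0$-Collection, and
whether $\IZF$ proves that there is an admissible set containing $\omega$. We
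answer the first question negatively, and also the version of the second with
Replacement in place of Collection. Adding a root below classical models is a
technique of Smory\'nski~\cite{Smorynski1973}, which Iemhoff and
Passmann~\cite{IemhoffPassmann2022} adapted to set theories based on
Replacement. We guard formulas by a disjunction with a fixed sentence, as in
Friedman's translation~\cite{Friedman1978}.

Gluing for univalent type theory is due to Shulman~\cite{Shulman2015}; see also
Kapulkin and Li~\cite{KapulkinLi2025}. We use the presentation of Kaposi, Huber
and Sattler~\cite{KaposiHuberSattler2019}. The construction is theirs, but we
include a verification because we also need pushouts and resizing.

\subsection{Setting, assumptions, and notation}

We write $\HoTT$ for the following system. It has $\Pi$- and $\Sigma$-types with
their $\eta$-rules, the types $\Zero$, $\One$ and $\N$, coproducts, W-types,
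intensional identity types, and cumulative universes $\U_0:\U_1:\cdots$ closed
under these. Its axioms are function extensionality, univalence, resizing (every
proposition is equivalent to one in $\U_0$), and pushouts (every span in $\U_n$
has a cocone in $\U_n$ with the universal property for all types). Truncations,
set quotients and $\V$ can be constructed in this
system~\cite{Rijke2017,Gylterud2018}. The computation rules of these higher
inductive types hold up to identification. Notation follows the HoTT book, and
$\LPO$ is the statement
\[
  \forall(f:\N\to\Two).\,(\exists n.\,f\,n=1)\vee(\forall n.\,f\,n=0).
\]

The theory $\IKP$ has intuitionistic logic and the axioms of Extensionality,
Pairing, Union, Infinity, $\in$-Induction, $\Delta_0$-Separation and
$\Delta_0$-Collection. Collection for a formula $\varphi$ says that
$\forall x\in a\,\exists y\,\varphi$ implies
$\exists b\,\forall x\in a\,\exists y\in b\,\varphi$. \emph{Strong} Collection
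additionally requires $\forall y\in b\,\exists x\in a\,\varphi$. Both $\CZF$ and
$\IZF$ prove $\IKP$ and Strong Collection for all
formulas~\cite{AczelRathjen2010}. We write $\KP$ for classical $\IKP$, and
$\IZFR$ for $\IZF$ with Replacement in place of Collection.

Our metatheory is classical. Let $\ZFCI$ be $\ZFC$ with infinitely many
inaccessible cardinals. We work in $\ZFCI$ and assume that it has a transitive
model; for this, $\omega+1$ inaccessible cardinals suffice. Throughout, we fix
\begin{itemize}
\item a countable transitive model $E_1$ of $\ZFCI$,
\item its height $\rho$, i.e., the set of its ordinals, and
\item a strict wellorder $R$ on $\N$ of order type $\rho+1$.
\end{itemize}
The proofs have not been formalized in a proof assistant.

\section{Collection in Kripke models of set theory}\label{sec:forks}

This section contains the set-theoretic part of the argument. We first show that
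Collection at the root of a Kripke model ties the wellorders definable at the
root to the height of a wellfounded leaf. We then give two ways of using the
other leaf to define a wellorder that is too long.

\subsection{Forks}

We write $\approx$ for the equality symbol of set theory. It need only be
interpreted as a congruence.

\begin{definition}[Fork]
  A \emph{fork} is a Kripke model for the language $\{\in,\approx\}$ with a root
  and two leaves. It consists of a nonempty structure $D$, two classical
  structures $\M_1$ and $\M_2$, and maps $D\to\M_i$, written $x\mapsto x_i$,
  that preserve the two relations.
\end{definition}

For a sentence $\varphi$ with parameters in $D$, we write $\Vdash\varphi$ if the
root forces $\varphi$. Atomic formulas, $\bot$, $\wedge$, $\vee$ and $\exists$
are evaluated at the root. The remaining clauses are:
\begin{itemize}
\item $\Vdash\varphi\to\psi$ iff both leaves satisfy $\varphi\to\psi$, and
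  $\Vdash\varphi$ implies $\Vdash\psi$;
\item $\Vdash\forall x\,\varphi(x)$ iff both leaves satisfy
  $\forall x\,\varphi(x)$, and $\Vdash\varphi(d)$ for all $d\in D$.
\end{itemize}
Forcing is sound for intuitionistic logic, and forced sentences hold in both
leaves. Hence $\Vdash\neg\varphi$ iff both leaves satisfy $\neg\varphi$.

Suppose that a fork forces $\IKP$. Forced existential statements have witnesses
in $D$. So $D$ contains elements representing $\emptyset$, $\omega$, each numeral
$\bar n$, and the graphs of addition and multiplication on $\omega$, which exist
in $\IKP$ by $\Sigma$-recursion. With these parameters, we read every formula of
arithmetic as a $\Delta_0$ formula.

\begin{lemma}\label{lem:numerals}
  Suppose that a fork forces $\IKP$ and that $\M_1$ is wellfounded. If
  $\Vdash x\in\omega$, then $\Vdash x\approx\bar n$ for some $n\in\N$.
\end{lemma}
\begin{proof}
  We use induction on $x_1$. Either $\Vdash x\approx\bar 0$, or there is $y\in D$
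  with $\Vdash y\in\omega\wedge x\approx y\cup\{y\}$. In the second case
  $y_1\in x_1$, so the induction hypothesis applies to $y$.
\end{proof}

\begin{definition}[Guard, visible set]
  A \emph{guard} is a sentence that holds in both leaves but is not forced. A
  set $X\subseteq\N^r$ is \emph{visible} via a formula $\theta$ if
  \[
    X=\{(n_1,\dots,n_r)\mid{}\Vdash\theta(\bar n_1,\dots,\bar n_r)\}.
  \]
  In both cases we allow parameters from $D$.
\end{definition}

If the leaves disagree about a sentence $q$, then $q\vee\neg q$ is a guard. The
use of a guard $p$ is that $p\vee\varphi$ is trivially true at the leaves, while
it is forced exactly when $\varphi$ is.

\subsection{Collection bounds the visible wellorders}

If $\M_1$ is wellfounded, we write $\rk(a)$ for the rank of $a\in\M_1$. For a
wellorder $\prec$ on $\N$, let $o(k)$ be the order type of the predecessors
of~$k$.

\begin{proposition}[Bounding]\label{prop:bounding}
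  Suppose that a fork forces $\IKP$ and that $\M_1$ is wellfounded. Let $p$ be a
  guard, and let $\prec$ be a wellorder on $\N$ that is visible via $\theta$.
  Assume that $p$ and $\theta$ are $\Delta_0$, or that the fork forces Strong
  Collection. Then for every $k\in\N$ there is $a\in\M_1$ with
  $\rk(a)\geq o(k)$.
\end{proposition}
\begin{proof}
  Let $\good(g)$ be the formula stating that, for all $m,k\in\omega$ and
  $u\in\bigcup\bigcup g$,
  \[
    \pair ku\in g\wedge\theta(m,k)\;\to\;p\vee\exists v\in u\;\pair mv\in g.
  \]
  Here pairs are Kuratowski pairs, so $\pair ku\in g$ implies
  $u\in\bigcup\bigcup g$. Note that $g$ need not be a function. The formula
  $\good(g)$ is $\Delta_0$ if $p$ and $\theta$ are. The following statements are
  provable in $\IKP$:
  \begin{enumerate}[(a)]
  \item The union of a set of good sets is good. In particular, $\emptyset$ is
    good.
  \item If $h$ is good, $k\in\omega$, and
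    \begin{equation}\label{eq:covers}
      \forall m\in\omega\,\bigl(\theta(m,k)\to p\vee m\in\dom h\bigr),
    \end{equation}
    then $h\cup\{\pair k{\bigcup\bigcup h}\}$ is good.
  \end{enumerate}
  For (a), each pair in the union lies in one of the good sets, which supplies
  the conclusion. For (b), pairs from $h$ are treated in the same way. For the
  new pair, \eqref{eq:covers} gives either $p$ or some $\pair mv\in h$, and in
  the latter case $v\in\bigcup\bigcup h$.

  \emph{Existence of good sets.} We show by induction along $\prec$ that for
  every $k\in\N$ there is $g^k\in D$ with
  \[
    \Vdash\good(g^k)\wedge\bar k\in\dom g^k.
  \]
  Suppose that we have $g^m$ for all $m\prec k$, and put
  \[
    \psi(x,g)\defeq\good(g)\wedge
    \bigl(\theta(x,\bar k)\to p\vee x\in\dom g\bigr).
  \]
  We claim that $\Vdash\forall x\in\omega\,\exists g\,\psi(x,g)$. At the leaves
  $p$ holds, so $\psi$ holds of all arguments. At the root, it suffices by
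  Lemma~\ref{lem:numerals} to consider $x=\bar m$. If $m\prec k$, then $g^m$ is a
  witness. Otherwise $\theta(\bar m,\bar k)$ is not forced. The implication in
  $\psi$ is then forced, since its conclusion holds at the leaves, and so
  $\emptyset$ is a witness. This proves the claim.

  We now apply Strong Collection to $\psi$. If $\psi$ is $\Delta_0$, this
  instance follows from $\Delta_0$-Collection and $\Delta_0$-Separation. We get
  $b\in D$ such that the root forces that all elements of $b$ are good and that
  $\forall x\in\omega\,\exists g\in b\,\psi(x,g)$. Let $h\in D$ be forced to be
  $\bigcup b$. Then $h$ is forced to be good by (a), and \eqref{eq:covers} is
  forced for $\bar k$. Hence (b) provides $g^k$.

  \emph{Ranks.} Suppose that $\Vdash\good(g)$. We show by induction along
  $\prec$ that
  \[
    \Vdash\pair{\bar k}u\in g\quad\text{implies}\quad\rk(u_1)\geq o(k).
  \]
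  Let $m\prec k$. Then $\Vdash\theta(\bar m,\bar k)$, and $p$ is not forced, so
  there is $v\in D$ with $\Vdash v\in u\wedge\pair{\bar m}v\in g$. Thus
  $v_1\in u_1$, and $\rk(u_1)>\rk(v_1)\geq o(m)$. As this holds for all
  $m\prec k$, we get $\rk(u_1)\geq o(k)$.

  Finally, take $u\in D$ with $\Vdash\pair{\bar k}u\in g^k$, and let $a$ be
  $u_1$.
\end{proof}

\subsection{A long wellorder from a nonstandard leaf}

Let $E$ be a model of $\ZFCI$. We call a structure \emph{wellfounded in $E$} if
it is given by an element of $E$ whose membership relation $E$ regards as
wellfounded. If such a structure satisfies $\KP$, then its natural numbers are
isomorphic to those of $E$, so it satisfies the same arithmetic sentences as
$E$. A structure that is wellfounded in $E_1$ has a rank function in $E_1$. It
is therefore truly wellfounded, with all ranks below $\rho$.

We use the following form of the incompleteness theorem.

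\begin{fact}[Mostowski~\cite{Mostowski1961}, Kripke~\cite{Kripke1962}]
  \label{fact:flexible}
  Let $T$ be a consistent, recursively enumerable extension of Peano arithmetic.
  There is a $\Sigma^0_1$ formula $\xi(x)$ such that, for every $X\subseteq\N$,
  the theory
  \[
    T+\{\xi(\bar n)\mid n\in X\}+\{\neg\xi(\bar n)\mid n\notin X\}
  \]
  is consistent.
\end{fact}

\begin{proposition}\label{prop:first}
  There is a countable model $E_2$ of $\ZFCI$ such that no fork forcing $\IKP$
  has its leaves wellfounded in $E_1$ and $E_2$, respectively.
\end{proposition}
\begin{proof}
  Apply Fact~\ref{fact:flexible} to the arithmetic consequences of $\ZFCI$, and
  use a pairing function to regard $\xi$ as a binary formula. Every
  $\xi(\bar m,\bar k)$ is false in $\N$, since a true $\Sigma^0_1$ sentence is
  provable and so its negation is not consistent with $T$. By the completeness
  theorem there is a countable model $E_2$ of $\ZFCI$ such that, for all
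  $m,k\in\N$,
  \[
    E_2\models\neg\xi(\bar m,\bar k)\quad\text{iff}\quad m\mathrel Rk.
  \]

  Suppose that there is a fork as in the statement. Its first leaf satisfies
  every $\neg\xi(\bar m,\bar k)$, and its second leaf satisfies this sentence iff
  $m\mathrel Rk$. Hence $R$ is visible via the $\Delta_0$ formula $\neg\xi$. As
  $R$ is irreflexive, the leaves disagree about $q\defeq\xi(\bar0,\bar0)$, so
  $q\vee\neg q$ is a $\Delta_0$ guard. Applying Proposition~\ref{prop:bounding}
  to the greatest element of $R$ gives an element of $\M_1$ of rank at least
  $\rho$, which is impossible.
\end{proof}

\begin{remark}\label{rem:finite}
  The proof uses only finitely many axioms of $\IKP$, since $\bar k$ enters
  $\psi$ as a parameter. We write $\IKP_0$ for a finite subtheory that suffices.
\end{remark}

In contrast to the set theories for which roots can always be
added~\cite{IemhoffPassmann2022}, we obtain:

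\begin{corollary}
  There are two models of $\ZFC$ that are not the leaves of any fork forcing
  $\IKP$.
\end{corollary}
\begin{proof}
  Take $V_\kappa$ in $E_1$ and in $E_2$, where $\kappa$ is the least inaccessible
  cardinal of the respective model.
\end{proof}

\subsection{A long wellorder from an \texorpdfstring{$\omega$}{omega}-model}

If both leaves have standard natural numbers, they agree about arithmetic. They
can still disagree about wellfoundedness, and we now show that this suffices when
Strong Collection is available.

Let $(T_e)_{e\in\N}$ be a standard enumeration of the primitive recursive trees
on $\N$, and let $\KO$ be the $\Pi^1_1$-complete set of those $e$ for which $T_e$
is wellfounded. For an $\omega$-model $E$ of $\ZFCI$, let $\KO^E$ be this set as
computed in $E$. A path in $E$ is a true path, so $\KO\subseteq\KO^E$. For the
transitive model $E_1$ we have $\KO^{E_1}=\KO$.

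The next lemma is an instance of the usual proof of the effective perfect set
theorem. See Sacks~\cite{Sacks1990} for this theorem and for the basic facts
about $\Delta^1_1$ sets used below.

\begin{lemma}\label{lem:perfect}
  For every $X\subseteq\N$ there is a countable $\omega$-model $E$ of $\ZFCI$
  such that $X$ is computable from $\KO\oplus\KO^E$.
\end{lemma}
\begin{proof}
  Let $\mathcal A$ consist of the sets that are not $\Delta^1_1$ and are of the
  form $\KO^E$ for a countable $\omega$-model $E$ of $\ZFCI$. Being $\Delta^1_1$
  is a $\Pi^1_1$ property, so $\mathcal A$ is $\Sigma^1_1$. It contains $\KO$.
  Write $\mathcal A$ as the set of first components of the paths through a
  recursive tree of pairs of sequences. Call a node \emph{live} if it lies on a
  path. The root is live, and $\KO$ decides which nodes are live.

  The first components of the paths through a live node form a nonempty
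  $\Sigma^1_1$ subset of $\mathcal A$. This subset is not a singleton, as the
  element of a $\Sigma^1_1$ singleton is $\Delta^1_1$. So every live node has two
  live extensions with incompatible first components, and these can be found
  computably in $\KO$. Iterating gives an $\KO$-computable binary tree of live
  nodes. Following it according to the bits of $X$ yields a path with first
  component $Y\in\mathcal A$. From $\KO$ and $Y$ we can read off which extension
  was taken at each step, and hence compute $X$.
\end{proof}

\begin{proposition}\label{prop:second}
  There is a countable $\omega$-model $E_2$ of $\ZFCI$ such that no fork forcing
  $\IKP$ and Strong Collection has its leaves wellfounded in $E_1$ and $E_2$,
  respectively.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:perfect}, choose $E_2$ such that $R$ is computable from
  $\KO\oplus Y$, where $Y\defeq\KO^{E_2}$. We have $\KO\in E_1$, whereas
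  $R\notin E_1$ because of its order type. So $R$ is not computable from $\KO$,
  and there is some $e_0\in Y\setminus\KO$.

  Suppose that there is a fork as in the statement. Let $\wf(e)$ say that there
  is a map from $T_e$ to the ordinals which strictly decreases along extensions.
  A wellfounded model of $\KP$ satisfies $\wf(e)$ iff $T_e$ is wellfounded,
  because an admissible set contains the rank function of each wellfounded
  relation that belongs to it~\cite[Ch.~V]{Barwise1975}. Applying this inside
  $E_1$ and $E_2$, we see that $\wf$ defines $\KO$ in $\M_1$ and $Y$ in $\M_2$.

  Thus $q\defeq\wf(\bar e_0)$ fails in $\M_1$ and holds in $\M_2$, and
  $p\defeq q\vee\neg q$ is a guard. Moreover, $\KO$ and $Y$ are visible via
  \[
    \neg\bigl(\neg q\wedge\neg\wf(x)\bigr)\quad\text{and}\quad
    \neg\bigl(q\wedge\neg\wf(x)\bigr),
  \]
  respectively.

  Equality and the graphs of addition and multiplication are visible, since
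  $\IKP$ decides their numerical instances. Visible sets are closed under
  intersection, using $\wedge$. They are closed under projection, using
  $\exists x\in\omega$ and Lemma~\ref{lem:numerals}. They are also closed under
  complement, because $\Vdash\theta\to p$ holds exactly when $\theta$ is not
  forced. So every relation that is arithmetical in $\KO$ and $Y$ is visible, and
  in particular $R$ is. As before, Proposition~\ref{prop:bounding} gives an
  element of $\M_1$ of rank at least $\rho$, which is impossible.
\end{proof}

\section{Gluing two simplicial models}\label{sec:gluing}

Let $E_2$ be any countable model of $\ZFCI$. In this section we construct a
model $\Gmod$ of $\HoTT$ in which every structure gives rise to a fork with
leaves in $E_1$ and $E_2$. By a \emph{model} of type theory we mean a category
with families with cumulative levels of types, in which the terms of $\U_n$
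correspond to the types of level~$n$.

\subsection{Simplicial models inside models of set theory}

We rely on the following properties of Voevodsky's model.

\begin{fact}[The simplicial model]\label{fact:sset}
  Provably in $\ZFCI$, there is a model $\Smod$ of $\HoTT$ and excluded middle
  whose contexts are the simplicial sets, and which has these properties:
  \begin{enumerate}[(i)]
  \item There are Kan fibrations $\widetilde U_n\to U_n$, each the restriction
    of the next along an inclusion $U_n\subseteq U_{n+1}$. Types of level $n$ over
    $\Delta$ are maps $\Delta\to U_n$, context extension is pullback, and terms
    are sections.
  \item Every Kan fibration with countable fibers is a pullback of
    $\widetilde U_0\to U_0$.
  \item A type is contractible iff its projection is a trivial fibration. The
    types $\Zero$ and $\N$ are the empty and the discrete simplicial set, and
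    coproducts are disjoint unions.
  \item\label{item:props} A family of propositions has a section iff its fiber
    over every vertex is nonempty.
  \end{enumerate}
\end{fact}

The model is constructed in~\cite{KapulkinLumsdaine2021}, and nested universes
are treated in~\cite{Shulman2015}. Item~\eqref{item:props} and excluded middle,
which implies resizing, are from~\cite{KapulkinLumsdaine2020}. Pushouts are
constructed in~\cite{LumsdaineShulman2020}. The fibers of a pushout of small
types are small up to equivalence, so passing to a minimal fibration gives an
equivalent small type, as our axiom requires.

Carrying out this construction in $E_i$, and keeping the types of standard level,
gives a model $\Smod_i$ of $\HoTT$. We call
$\Lmod\defeq\Smod_1\times\Smod_2$ the \emph{leaf model}. The \emph{root model} is
$\Smod$ itself, constructed in the metatheory.

If $X$ is a simplicial set in $E_i$, then its simplices of standard dimension
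form a countable simplicial set $F_iX$. For a finite simplicial set $K$, a map
$K\to F_iX$ is given by finitely many simplices subject to finitely many
equations, so it is the same as a map $K\to X$ in $E_i$. Therefore $F_i$
preserves Kan fibrations and trivial fibrations. It clearly preserves finite
limits. The same then holds for
\[
  F(X_1,X_2)\defeq F_1X_1\times F_2X_2.
\]

We extend $F$ to types. Writing $\widetilde U_n\to U_n$ for the universes of
$\Lmod$, the map $\bigcup_nF\widetilde U_n\to\bigcup_nFU_n$ is a Kan fibration
with countable fibers. Choose a classifying map $\chi$ for it in the lowest root
universe. For a leaf type $A:\Delta\to U_n$, let $FA$ be the root type
$\chi\circ F(A)$ over $F\Delta$. It has level $0$, it commutes strictly with
substitution, and $F(\Delta.A)\cong F\Delta.FA$ naturally.

Consequently, every leaf term in variables $x:A,\,y:B,\dots$ gives a root term in
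variables $x:FA,\,y:FB,\dots$, and judgmental equalities are preserved. We use
the same notation for both terms. For example, we apply $f:F(A\to B)$ to $x:FA$,
although $F$ does not preserve function types.

\begin{lemma}\label{lem:F}
  The operation $F$ preserves $\Sigma$-types and identity types up to canonical
  equivalence. It preserves contractible types, propositions and equivalences.
\end{lemma}
\begin{proof}
  It preserves $\Sigma$-types because it preserves context extension, and
  contractibility because it preserves trivial fibrations. Hence
  $\Sigma(y:FA).F(x=y)$ is contractible, which gives $F(x=y)\simeq(x=_{FA}y)$ by
  \cite[Thm~5.8.2]{HoTTBook}. Being a proposition and being an equivalence are
  expressed by the contractibility of identity types and of fibers.
\end{proof}

\subsection{The glued model}

\begin{definition}[The model $\Gmod$]
  A \emph{glued context} is a leaf context $\Delta$ with a map
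  $\Delta_0\to F\Delta$ of simplicial sets. Substitutions are pairs of maps that
  commute with these. We leave pullback along $\Delta_0\to F\Delta$ implicit.

  A \emph{glued type} $A$ of level $n$ consists of a leaf type $A\lf$ over
  $\Delta$ and a root type $A\bu(x)$ over $\Delta_0$ and $x:FA\lf$, both of
  level~$n$. We abbreviate $FA\lf$ to $FA$, and call
  \[
    \tot A\defeq\Sigma(x:FA).A\bu(x)
  \]
  the \emph{total type}. A term $a$ of $A$ consists of a leaf term $a\lf:A\lf$
  and a root term $a\bu:A\bu(a\lf)$. It determines a root term $\tot a:\tot A$.
  The extended context is $\Delta_0.\tot A\to F(\Delta.A\lf)$.
\end{definition}

Every type former acts on leaf parts as it does in $\Lmod$, so we only describe
the root parts. For products, sums and universes they are
\begin{align*}
  (\Pi_AB)\bu(f)&\defeq\Pi((x,x\bu):\tot A).\,B\bu(x,x\bu,f\,x),\\
  (\Sigma_AB)\bu(z)&\defeq\Sigma(x\bu:A\bu(\fst\,z)).\,
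     B\bu(\fst\,z,x\bu,\snd\,z),\\
  \U_n\bu(X)&\defeq FX\to\U_n.
\end{align*}
Introduction and elimination act componentwise, and the $\beta$- and $\eta$-rules
are inherited. The terms of $\U_n$ are exactly the glued types of level $n$.

For identity types, let $(a=b)\bu(e)$ be the root identity type
\[
  (a\lf,a\bu,\refl)=(b\lf,b\bu,e)
\]
in $\Sigma(y:FA).\,A\bu(y)\times F(a\lf=y)$. Based path induction is given by
based path induction in each component.

For each remaining inductive type $I$, let $I\bu$ be the inductive family over
$FI$ with one constructor for each constructor of $I$. It takes the arguments of
the leaf constructor together with their root parts, and its index is the value
of the leaf constructor. For example, $\N\bu$ is generated by an element of
$\N\bu(0)$ and maps $\N\bu(x)\to\N\bu(\suc\,x)$. For a W-type $W$ with shapes $A$
and positions $B$, the constructor takes $(x,x\bu):\tot A$, a function
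$f:F(B(x)\to W)$, and an element of $W\bu(f\,y)$ for each
$(y,y\bu):\tot{B}(x,x\bu)$. It returns an element of $W\bu(\Wsup(x,f))$. The
glued eliminator is the pair of the leaf eliminator and the eliminator of $I\bu$.
It is well typed because $F$ preserves the leaf computation rules, and it
computes because both components do.

These families exist in the root model, with judgmental computation rules, by the
usual encoding of indexed W-types (cf.~\cite{GambinoHyland2004,Hugunin2021}). A
non-recursive constructor with argument $y:Y$ and index $c(y)$ gives the family
$x\mapsto\Sigma(y:Y).(c(y)=x)$, and several such are combined by coproducts. If
there are also recursive arguments at indices $d(y,z)$ for $z:Z(y)$, we take
$x\mapsto\Sigma(t:\mathsf W_YZ).K(t,x)$, where
\[
  K(\Wsup(y,s),x)\defeq(c(y)=x)\times\Pi z.\,K(s\,z,d(y,z)).
\]
For $\N\bu$ we let $t$ range over $\N$, with $K(0,x)\defeq(0=x)$ and
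$K(n+1,x)\defeq\Sigma y.(\suc\,y=x)\times K(n,y)$. In each case the eliminator is
induction on $t$ followed by path induction, and it computes by the $\eta$-rules.

All of these definitions commute with substitution. So $\Gmod$ is a model of the
underlying type theory of $\HoTT$, and the projections to $\Smod_1$ and $\Smod_2$
preserve its structure.

\begin{lemma}\label{lem:total}
  Taking total types preserves $\Zero$, $\One$, $\N$, coproducts, $\Sigma$-types
  and identity types up to canonical equivalence.
\end{lemma}
\begin{proof}
  For $\Sigma$-types this is a rearrangement. For $\Zero$, $\One$, $\N$ and
  coproducts, it follows by contracting the singletons in the encodings above.
  For identity types, the sum of the types $\tot{a=b}$ over all $\tot b:\tot A$
  is a singleton, so $\tot{a=b}\simeq(\tot a=\tot b)$ by
  \cite[Thm~5.8.2]{HoTTBook}.
\end{proof}

\subsection{Univalence, resizing, and pushouts}

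We verify the axioms by means of the following criterion. It holds in every glued
context.

\begin{lemma}\label{lem:criterion}
  Let $A$ be a glued type and $f$ a glued map.
  \begin{enumerate}[(i)]
  \item $A$ is contractible iff $A\lf$ and $\tot A$ are, iff $A\lf$ and all
    $A\bu(x)$ are.
  \item $A$ is a proposition iff $A\lf$ and $\tot A$ are, iff $A\lf$ and all
    $A\bu(x)$ are.
  \item $f$ is an equivalence iff $f\lf$ and $\tot f$ are.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The second equivalences in (i) and (ii) hold because $FA$ is contractible,
  respectively a proposition, when $A\lf$ is.

  A contraction of $A$ is a term $a:A$ together with a term of $a=y$ in the
  context extended by $y:A$. It yields a contraction of $A\lf$, and one of
  $\tot A$ by Lemma~\ref{lem:total}. Conversely, suppose that $A\lf$ and $\tot A$
  are contractible. Then so are all $A\bu(x)$, and hence the center of $A\lf$
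  lifts to a glued term $a$. The glued type $a=y$ again has a contractible leaf
  part and a contractible total type, so it has a term for the same reason. This
  proves (i).

  For (ii) and (iii), apply (i) to the identity types of $A$ and to the fibers of
  $f$ in the appropriate extended contexts, and use Lemma~\ref{lem:total}.
\end{proof}

\begin{theorem}\label{thm:model}
  The glued model $\Gmod$ is a model of $\HoTT$.
\end{theorem}
\begin{proof}
  We work in an arbitrary glued context.

  \emph{Function extensionality.} By \cite[Thm~4.9.5]{HoTTBook}, it suffices to
  show that $\Pi_AB$ is contractible if $B$ is. Its leaf part is contractible,
  and its root parts are products of contractible types, so
  Lemma~\ref{lem:criterion} applies.

  \emph{Univalence.} Given $A:\U_n$, we show that
  $\Sigma(B:\U_n).(A\simeq B)$ is contractible. Its leaf part is contractible,
  with center $(A\lf,\mathsf{id},w)$ for some proof $w$. By Lemma~\ref{lem:F}, it
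  is enough to show that the root part over this center is contractible. That
  part consists of a family $B\bu:FA\to\U_n$, maps
  $f\bu_x:A\bu(x)\to B\bu(x)$, and an element of $\isEquiv(f)\bu(w)$, where
  $f\defeq(\mathsf{id},f\bu)$.

  The last type is a proposition by Lemma~\ref{lem:criterion}(ii). We claim that
  it is logically equivalent to $\Pi x.\isEquiv(f\bu_x)$. For either direction,
  extend the root context $\Delta_0$ by $B\bu$, $f\bu$ and the assumption, leave
  the leaf context unchanged, and apply Lemma~\ref{lem:criterion}(iii). This
  gives the claim, because $\tot f$ is the total map of the $f\bu_x$. The root
  part in question is therefore equivalent to
  \[
    \Sigma(B\bu:FA\to\U_n).\,\Pi(x:FA).\,A\bu(x)\simeq B\bu(x),
  \]
  which is contractible by univalence in the root model.

  \emph{Resizing.} If $A$ is a proposition, then so are $A\lf$ and all $A\bu(x)$.
  Choose an equivalence $e:P\lf\simeq A\lf$ with $P\lf$ of level $0$, and let
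  $P\bu(x)$ be a root proposition of level $0$ equivalent to $A\bu(e\,x)$. Then
  $P$ has level $0$, and $P\simeq A$ by Lemma~\ref{lem:criterion}(iii).

  \emph{Pushouts.} For glued types $Y$ and $X$, consider the square
  \begin{equation}\label{eq:maps}
    \begin{tikzcd}[row sep=small]
      \tot{Y\to X} \ar[r] \ar[d] & (\tot Y\to\tot X) \ar[d] \\
      F(Y\to X) \ar[r] & (\tot Y\to FX).
    \end{tikzcd}
  \end{equation}
  It is a homotopy pullback, since the vertical fibers over $u:F(Y\to X)$ and
  over its image are both $\Pi(y:\tot Y).X\bu(u(\fst\,y))$. It commutes
  judgmentally with pre- and postcomposition by a variable map. By path
  induction, it is therefore natural with respect to identifications of maps as
  well.

  Now let $B\leftarrow A\to C$ be a span of level $n$. Let $P\lf$ be the pushout
  of the leaf parts, and let $Q$ be the root pushout of the total types. The type
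  $\Cocone(X)$ of cocones is the homotopy pullback of $B\to X$ and $C\to X$ over
  $A\to X$. Both $F$ and $\tot{-}$ preserve this pullback, by
  Lemmas~\ref{lem:F} and~\ref{lem:total}. We apply \eqref{eq:maps} to $A$, $B$
  and $C$, commute the pullbacks, and use the universal property of $Q$. This
  gives, naturally in $X$,
  \begin{equation}\label{eq:cocones}
    \tot{\Cocone(X)}\simeq F\Cocone(X)\times_{(Q\to FX)}(Q\to\tot X).
  \end{equation}

  The universal leaf cocone induces a map $h:Q\to FP\lf$. Let $P\bu(x)$ be the
  fiber of $h$ over $x$. Then $P$ has level $n$, and there is an equivalence
  $j:Q\simeq\tot P$ over $FP$. By \eqref{eq:cocones}, the leaf cocone and $j$
  determine a glued cocone on $P$.

  It remains to show that the induced map $(P\to X)\to\Cocone(X)$ is an
  equivalence. Its leaf part is one. Under \eqref{eq:maps} and
  \eqref{eq:cocones}, its total map is a map of pullbacks. On one corner it is
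  the equivalence $F(P\to X)\to F\Cocone(X)$, and on the other two it is
  precomposition with $j$. So the total map is an equivalence, and
  Lemma~\ref{lem:criterion}(iii) completes the proof.
\end{proof}

\subsection{Closed terms form a fork}

A closed leaf term of $A\lf$ is the same as a vertex of $FA$. Hence the closed
terms of a closed glued type $A$ are the vertices of $\tot A$. We write
$\Vdash A$ if there is such a term, and we say that $A$ \emph{holds at the
leaves} if $A\lf$ has a closed term. By Lemma~\ref{lem:total}, every closed term
of $\N$ is equal to a numeral, and every closed term of $\Two$ is equal to $0$
or~$1$.

\begin{lemma}\label{lem:forcing}
  Let $A$ and $B$ be closed glued types, and let $P$ be a family of propositions
  over $A$.
  \begin{enumerate}[(i)]
  \item $\Vdash\trunc A$ iff $\Vdash A$, and $\Vdash\Zero$ does not hold.
  \item $\Vdash A\vee B$ iff $\Vdash A$ or $\Vdash B$.
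  \item $\Vdash\exists(x:A).P(x)$ iff $\Vdash P(a)$ for some closed $a:A$.
  \item $\Vdash\forall(x:A).P(x)$ iff this type holds at the leaves and
    $\Vdash P(a)$ for every closed $a:A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), let $Q$ be the glued type with leaf part $\One$ and constant root part
  $\trunc{\,\tot A\,}$. It is a proposition and receives a map from $A$, hence
  one from $\trunc A$. So $\Vdash\trunc A$ implies that $\tot A$ is nonempty,
  which means $\Vdash A$. The converse is clear, and $\tot\Zero$ is empty. Items
  (ii) and (iii) follow from (i) and Lemma~\ref{lem:total}.

  For the nontrivial direction of (iv), let $f$ be a leaf term of the product. We
  need a section of the family of propositions $P\bu(x,x\bu,f\,x)$ over $\tot A$.
  By Fact~\ref{fact:sset}\eqref{item:props}, it suffices to inhabit it at each
  vertex, that is, at each closed term $a$. A closed term of $P(a)$ gives an
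  element of the root part over some point of $FP(a)$. As $FP(a)$ is a
  proposition, we can transport it to $f\,a\lf$.
\end{proof}

We can now say precisely what we mean by a model of set theory in type theory.

\begin{definition}[Structure, model, standard]\label{def:structure}
  In $\HoTT$, a \emph{structure} is a type $M$ with proposition-valued binary
  relations $\in$ and $\approx$. First-order formulas are interpreted in $M$ by
  the logic of propositions, so that $\exists$ and $\vee$ are truncated. The
  structure is a \emph{model} of a theory if it satisfies its axioms, including
  the equality axioms for $\approx$. It is \emph{standard} if there is no
  $f:\N\to M$ with $f(n+1)\in f(n)$ for all~$n$.
\end{definition}

Every wellfounded structure is standard. This includes $\V$, its transitive
subclasses, and the orders of~\cite{dJKNFX2023}. We do not require $M$ to be a
set, or $\approx$ to be its identity type. The schemas may be formalized by
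quantifying over codes of formulas or over all predicates, since we only use
their individual instances.

\begin{proposition}\label{prop:fork}
  A closed structure $M$ in $\Gmod$ determines a fork that forces exactly the
  first-order sentences that $M$ satisfies in $\Gmod$. If $M$ is standard in
  $\Gmod$, then the leaves of this fork are wellfounded in $E_1$ and $E_2$,
  respectively.
\end{proposition}
\begin{proof}
  We only need, and only consider, structures with a closed element. Let $D$ be
  the set of closed terms of $M$, and let $\M_i$ be the set of vertices of the
  $i$th component of $M\lf$. In each of these, a relation holds if the
  corresponding closed type has a term. The maps $x\mapsto x_i$ are the
  projections.

  By Fact~\ref{fact:sset}\eqref{item:props} in $E_i$ and induction on formulas, a
  formula with parameters in $\M_i$ has a term in $\Smod_i$ iff it is true in
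  $\M_i$. The clauses of Lemma~\ref{lem:forcing} are then the clauses of forcing
  in a fork, with implication as a special case of (iv). Another induction on
  formulas gives the first claim.

  If $M$ is standard in $\Gmod$, then it is standard in $\Smod_i$. A descending
  sequence in $\M_i$ belonging to $E_i$ would define a map out of the discrete
  simplicial set $\N$, and this map would be a descending sequence in $\Smod_i$ by
  Fact~\ref{fact:sset}\eqref{item:props}. So $E_i$ contains no such sequence.
  Since $E_i$ satisfies the axiom of choice, it regards $\M_i$ as wellfounded.
\end{proof}

Any model of Infinity in $\Gmod$ has a closed element, by
Lemma~\ref{lem:forcing}(iii), so the proposition applies to all models of
$\IKP_0$.

\section{Wellfounded models need not exist}\label{sec:results}

We now combine the two previous sections.

\subsection{Kripke--Platek set theory}

\begin{theorem}\label{thm:main}
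  For no $n$ does $\HoTT$ prove that there exists a standard model of $\IKP$ in
  $\U_n$. The same holds for the finite subtheory $\IKP_0$.
\end{theorem}
\begin{proof}
  Build $\Gmod$ from the model $E_2$ of Proposition~\ref{prop:first}. If the
  existence of such a structure were provable, it would hold in $\Gmod$ by
  Theorem~\ref{thm:model}. Lemma~\ref{lem:forcing}(i) would then give a closed
  structure that is a standard model of $\IKP_0$ in $\Gmod$. By
  Proposition~\ref{prop:fork}, this yields a fork that forces $\IKP_0$ and has
  leaves wellfounded in $E_1$ and $E_2$. This contradicts
  Proposition~\ref{prop:first} and Remark~\ref{rem:finite}.
\end{proof}

In $\Smod$, the cumulative hierarchy is a wellfounded model of $\ZFC$. The
existence of a standard model of $\IKP$, of $\CZF$ or of $\IZF$ is therefore
independent of $\HoTT$.

\begin{corollary}\label{cor:admissible}
  For no universe does $\HoTT$ prove that $\V$ satisfies $\Delta_0$-Collection,
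  or that $\V$ has an admissible element, i.e., a transitive set that is a model
  of $\IKP$. In particular, it does not prove that $L_\alpha$ is a model of
  $\IKP$ for some ordinal $\alpha$.
\end{corollary}
\begin{proof}
  The structure $\V$ is wellfounded and satisfies the other axioms of
  $\IKP$~\cite[Thm~10.5.8]{HoTTBook}. The elements of a set in $\V$ also form a
  wellfounded structure. So either statement would contradict
  Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:izfr}
  The theory $\IZFR$ proves neither $\Delta_0$-Collection nor the existence of an
  admissible set containing $\omega$.
\end{corollary}
\begin{proof}
  The cumulative hierarchy over $\U_1$ is provably a model of $\IZFR$. Resizing
  gives full Separation, and it gives power sets because the type of propositions
  in $\U_0$ belongs to $\U_1$. The other axioms hold by
  \cite[Thm~10.5.8]{HoTTBook}. Now apply Corollary~\ref{cor:admissible}.
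\end{proof}

\subsection{Deciding arithmetic does not help}

\begin{lemma}\label{lem:lpo}
  If $E_2$ is an $\omega$-model, then $\Gmod$ satisfies $\LPO$.
\end{lemma}
\begin{proof}
  The leaves satisfy excluded middle. By Lemma~\ref{lem:forcing}(iv), it
  therefore suffices to consider a closed $f:\N\to\Two$. If $\Vdash f\,\bar n=1$
  for some $n$, then the first disjunct holds. Otherwise $\Vdash f\,\bar n=0$ for
  every $n$. As $E_1$ and $E_2$ are $\omega$-models, all vertices of their types
  $\N$ are numerals, so $\forall n.\,f\,n=0$ holds at the leaves. Every closed
  glued term of $\N$ is equal to a numeral too, so Lemma~\ref{lem:forcing}(iv)
  gives the second disjunct.
\end{proof}

\begin{theorem}\label{thm:lpo}
  For no $n$ does $\HoTT+\LPO$ prove that there exists a standard model of $\IKP$
  with Strong Collection in $\U_n$. In particular, it does not prove that $\CZF$
  or $\IZF$ has a standard model.
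\end{theorem}
\begin{proof}
  Build $\Gmod$ from the $\omega$-model $E_2$ of Proposition~\ref{prop:second}.
  It satisfies $\HoTT+\LPO$ by Theorem~\ref{thm:model} and Lemma~\ref{lem:lpo}. A
  standard model of the theory in $\Gmod$ would give a closed one by
  Lemma~\ref{lem:forcing}(i). By Proposition~\ref{prop:fork}, we would obtain a
  fork of the kind excluded by Proposition~\ref{prop:second}.
\end{proof}

\subsection{Collection for arbitrary predicates}

In type theory, axiom schemas are often stated by quantifying over all
predicates~\cite{HoTTBook,Gylterud2018}. For this stronger form of Collection, we
need no assumption of wellfoundedness.

\begin{definition}[Countably collecting, unbounded]
  A proposition-valued relation $<$ on a type $X$ is \emph{countably collecting}
  if, for every $P:\N\to X\to\Prop$ with $\forall n.\exists x.P(n,x)$, there
  exists $b:X$ such that
  \[
    \forall n.\,\exists x.\,(x<b)\times P(n,x).
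  \]
  It is \emph{unbounded} if $\forall b.\exists x.\neg(x<b)$.
\end{definition}

Membership has both properties in any structure that satisfies
$\Delta_0$-Separation, contains the set of numerals, and has Collection for all
predicates. Here unboundedness is Russell's argument. The order of an ordinal is
always unbounded, and for an ordinal, being countably collecting is a relational
form of having uncountable cofinality.

\begin{theorem}\label{thm:second-order}
  For no $n$ does $\HoTT+\LPO$ prove that there exists an inhabited type in
  $\U_n$ with an unbounded, countably collecting relation. In particular, it does
  not prove that some inhabited ordinal is countably collecting.
\end{theorem}
\begin{proof}
  We show that $\Gmod$ has no closed such $(X,<)$, whatever $E_2$ is. The theorem
  then follows from Lemmas~\ref{lem:forcing} and~\ref{lem:lpo} by taking
  $E_2=E_1$.

  Let $X_1$ be the first component of $X\lf$. For $z:\tot X$, write $z_1$ for its
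  image in $F_1X_1$. The type $X$ has a closed term and $E_1$ is countable. So
  there are closed terms $a^0,a^1,\dots$ such that every closed $a:X$ has
  $a_1=a^k_1$ for some $k$. The sequence $k\mapsto a^k_1$ is a root term of type
  $\N\to F_1X_1$.

  Define a glued family $P$ over $\N$ and $X$ as follows. Its leaf part is
  $\One$. Its root part at $k:\tot\N\simeq\N$ and $z:\tot X$ is
  $\trunc{z_1=a^k_1}$. This is a family of propositions, and
  $\Vdash P(\bar k,a^k)$ for every $k$. Hence $\Vdash\forall k.\exists x.P(k,x)$
  by Lemma~\ref{lem:forcing}, and countable collection provides a closed $b$.

  For each $k$, we get a closed $a$ with $\Vdash a<b$ and a path from $a_1$ to
  $a^k_1$. So $a^k_1<b_1$ holds in $\Smod_1$ for every $k$. On the other hand,
  unboundedness gives a closed $a$ with $\Vdash\neg(a<b)$, so $a_1<b_1$ fails in
  $\Smod_1$. As $a_1$ is one of the $a^k_1$, this is a contradiction.
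\end{proof}

\section{Conclusion}

The collection axioms are not merely missing from one particular hierarchy of
sets. In the logic of homotopy type theory, no wellfounded structure can be
proved to satisfy even $\Delta_0$-Collection together with the remaining axioms
of $\IKP$. Replacement, which $\V$ satisfies, is thus the appropriate axiom for
wellfounded set theory in this logic unless further principles are assumed.
Aczel's interpretation depends essentially on its untruncated existential
quantifier.

Three questions remain open. First, we do not know whether $\HoTT$ proves that
the first-order theory $\CZF$ has a model that is not standard. Our rank argument
needs a wellfounded leaf. Second, countable choice fails in our models, since it
makes the type $\Ord$ of ordinals countably collecting. We do not know whether
countable or dependent choice suffices for a standard model of $\IKP$. Finally,
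Lubarsky's question about admissible sets~\cite{Lubarsky2002} was asked for
$\IZF$ with Collection. Our models refute Collection, so they leave it
unanswered.

\begin{thebibliography}{99}

\bibitem{Aczel1978}
P.~Aczel, ``The type theoretic interpretation of constructive set theory,'' in
\emph{Logic Colloquium '77}. North-Holland, 1978, pp. 55--66.

\bibitem{HoTTBook}
The Univalent Foundations Program, \emph{Homotopy Type Theory: Univalent
Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem{dJKNFX2023}
T.~de~Jong, N.~Kraus, F.~Nordvall~Forsberg, and C.~Xu, ``Set-theoretic and
type-theoretic ordinals coincide,'' in \emph{LICS}, 2023, arXiv:2301.10696.

\bibitem{Swan2019}
A.~W. Swan, ``Choice, collection and covering in cubical sets,'' talk at the
Homotopy Type Theory Electronic Seminar Talks, November 6, 2019.

\bibitem{Gylterud2018}
H.~R. Gylterud, ``From multisets to sets in homotopy type theory,'' \emph{J.
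Symbolic Logic}, vol.~83, no.~3, 2018, arXiv:1612.05468.

\bibitem{Eleftheriadis2021}
I.~Eleftheriadis, ``The cumulative hierarchy in homotopy type theory,'' 2021,
arXiv:2108.06348.

\bibitem{Carneiro2026}
M.~Carneiro, ``CIC + EM $\vdash$ Con(ZF): the consistency of ZF in type theory
with excluded middle and no choice,'' 2026, arXiv:2609.23143.

\bibitem{FriedmanScedrov1985}
H.~Friedman and A.~\v{S}\v{c}edrov, ``The lack of definable witnesses and
provably recursive functions in intuitionistic set theories,'' \emph{Adv. Math.},
vol.~57, pp. 1--13, 1985.

\bibitem{Lubarsky2002}
R.~S. Lubarsky, ``IKP and friends,'' \emph{J. Symbolic Logic}, vol.~67, no.~4,
2002, arXiv:1510.00463.

\bibitem{Smorynski1973}
C.~Smory\'nski, ``Applications of Kripke models,'' in \emph{Metamathematical
Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Math.
344. Springer, 1973.

\bibitem{IemhoffPassmann2022}
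R.~Iemhoff and R.~Passmann, ``Logics and admissible rules of constructive set
theories,'' 2022, arXiv:2212.03105.

\bibitem{Friedman1978}
H.~Friedman, ``Classically and intuitionistically provably recursive
functions,'' in \emph{Higher Set Theory}, Lecture Notes in Math. 669. Springer,
1978.

\bibitem{Shulman2015}
M.~Shulman, ``Univalence for inverse diagrams and homotopy canonicity,''
\emph{Math. Structures Comput. Sci.}, vol.~25, no.~5, 2015, arXiv:1203.3253.

\bibitem{KapulkinLi2025}
K.~Kapulkin and Y.~Li, ``(Pointed) univalence in universe category models of
type theory,'' 2025, arXiv:2512.16697.

\bibitem{KaposiHuberSattler2019}
A.~Kaposi, S.~Huber, and C.~Sattler, ``Gluing for type theory,'' in
\emph{FSCD}, 2019.

\bibitem{Rijke2017}
E.~Rijke, ``The join construction,'' 2017, arXiv:1701.07538.

\bibitem{AczelRathjen2010}
P.~Aczel and M.~Rathjen, \emph{Notes on Constructive Set Theory}, book draft,
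2010.

\bibitem{Mostowski1961}
A.~Mostowski, ``A generalization of the incompleteness theorem,'' \emph{Fund.
Math.}, vol.~49, pp. 205--232, 1961.

\bibitem{Kripke1962}
S.~A. Kripke, ```Flexible' predicates of formal number theory,'' \emph{Proc.
Amer. Math. Soc.}, vol.~13, pp. 647--650, 1962.

\bibitem{Sacks1990}
G.~E. Sacks, \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{Barwise1975}
J.~Barwise, \emph{Admissible Sets and Structures}. Springer, 1975.

\bibitem{KapulkinLumsdaine2021}
K.~Kapulkin and P.~L. Lumsdaine, ``The simplicial model of univalent foundations
(after Voevodsky),'' \emph{J. Eur. Math. Soc.}, vol.~23, no.~6, 2021.

\bibitem{KapulkinLumsdaine2020}
K.~Kapulkin and P.~L. Lumsdaine, ``The law of excluded middle in the simplicial
model of type theory,'' \emph{Theory Appl. Categ.}, vol.~35, 2020.

\bibitem{LumsdaineShulman2020}
P.~L. Lumsdaine and M.~Shulman, ``Semantics of higher inductive types,''
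\emph{Math. Proc. Cambridge Philos. Soc.}, vol. 169, no.~1, 2020.

\bibitem{GambinoHyland2004}
N.~Gambino and M.~Hyland, ``Wellfounded trees and dependent polynomial
functors,'' in \emph{TYPES 2003}, Lecture Notes in Comput. Sci. 3085. Springer,
2004.

\bibitem{Hugunin2021}
J.~Hugunin, ``Why not W?'' in \emph{TYPES 2020}, LIPIcs 188, 2021.

\end{thebibliography}

\end{document}
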